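# Linear Advice from One Application of the Associative Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hemaspaandra, Hempel, and Nickelsen proved that the sets having a polynomial-time selector function that is associative at each length form a proper subclass of $\mathrm{P}/n+1$. Thus, if every P-selective set is associatively P-selective, then linear deterministic advice suffices for all P-selective sets. Their proof first makes the selector commutative and then shows that it induces a transitive tournament.

We prove the theorem in full, including the case of partial selectors, without either step. The advice is a member of the set whose row in the selector's table, restricted to the members of the given length, has the most distinct entries. One application of the associative law shows that this advice works. The same argument gives the nondeterministic versions of the theorem. We also give a short, separate proof that associative P-selectors can be made commutative.

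# 1 Introduction

The P-selective sets, introduced by Selman [Sel79], are the sets for which one can quickly pick the better of two candidates for membership, even if membership itself is undecidable.

**Definition 1.1 ([Sel79])** *A set $B$ is* P-*selective if some total polynomial-time function $f$ satisfies, for all strings $x$ and $y$,*

1. *$f(x,y)\in\{x,y\}$, and*
2. *$f(x,y)\in B$ whenever $x\in B$ or $y\in B$.*

Ko [Ko83] showed that a deterministic polynomial-time machine can recognize any such set given quadratic advice. Hemaspaandra and Torenvliet [HT96] showed that a nondeterministic one needs only $n+1$ bits. Whether linear advice suffices deterministically is open. Recently Ben Daniel [Ben26] obtained $n^2/4+\mathcal{O}(n)$ bits under a circuit-hardness hypothesis, and gave an oracle relative to which the constant $1/4$ cannot be lowered.

The main theorem of Hemaspaandra, Hempel, and Nickelsen [HHN04, Theorem 5.3] says that $n+1$ bits do suffice deterministically when the selector is associative, even if it is partial and is associative only within each length. Their proof has four stages:

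1. The selector is total at each length at which the set is nonempty (their Proposition 4.6).
2. Sorting its arguments makes it commutative without destroying associativity, since both orientations of a 3-cycle can be excluded (Theorems 4.1 and 4.2).
3. The new selector induces a transitive tournament (Propositions 3.1 and 3.2).
4. That tournament has a source, which is the advice (Proposition 3.3).

The survey [FH05] also reaches the bound by way of commutativity.

In this paper, we work with the selector as it is given. We choose a string that maximizes a certain count, and one line shows that any input it misclassified would have a larger count. No totality lemma, commutative selector, tournament, or case analysis is needed.

Several ingredients come from earlier work. The use of one member as advice and its encoding are from [HHN04]. A remark following the proof there also notes that any string passing our test (1) would serve. In algebra, an associative operation that always returns one of its arguments defines a *quasitrivial semigroup*. The existence of a string passing (1) can be deduced from the classification of these semigroups [Län80, Kep81]. The elementary proof of the classification by Couceiro, Devillet, and Marichal [CDM19, Theorem 2.1] gets the relevant weak ordering through a four-case transitivity argument, which we also avoid. The sets whose sizes we compare are the principal right ideals of semigroup theory [Gre51]. Our contribution is the shorter argument, and the theorems are those of [HHN04].

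Section 3 proves the main theorem from the definitions. The remaining sections are not needed for it. Section 4 reproves the commutativity theorem of [HHN04], and Section 5 carries the argument of Section 3 over to nondeterministic selectors.

# 2 Definitions

Let $\Sigma=\{0,1\}$, let $B^{=n}=B\cap\Sigma^n$, and let $\|S\|$ denote the cardinality of $S$. FP is the class of possibly partial polynomial-time functions. A machine for such a function halts in polynomial time on every input, with or without an output.

**Definition 2.1** *A possibly partial function $f$ is a selector function for $B$ if, for all $x$ and $y$,*

1. *$f(x,y)\in\{x,y\}$ whenever $f(x,y)$ is defined, and*
2. *$f(x,y)$ is defined and belongs to $B$ whenever $x\in B$ or $y\in B$.*

When $f$ is understood we write
$$x\cdot y=f(x,y)\qquad\text{and}\qquad x\cdot S=\{x\cdot z\mid z\in S\}.$$
Concatenation is written without a dot. We call $f$ *associative on $S$* if, for all $x,y,z\in S$, the expressions $(x\cdot y)\cdot z$ and $x\cdot(y\cdot z)$ are both undefined or are both defined and equal. It is *associative* if it is associative on $\Sigma^*$, and *associative at each length* if it is associative on every $\Sigma^n$.

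We use the class names of [HHN04]. P-sel is the class of P-selective sets, and FP-sel is the class of sets with a selector function in FP. The prefixes A- and $\mathrm{A}_\ell$- require the selector to be associative and associative at each length, respectively. The prefixes CA- and $\mathrm{A}_\ell\mathrm{C}$- additionally require it to be commutative. Thus
$$\text{A-P-sel}\subseteq \mathrm{A}_\ell\text{-P-sel}\subseteq \mathrm{A}_\ell\text{-FP-sel}.$$

**Definition 2.2 ([KL80])** *For a class $\mathcal{C}$ and a function $k:\mathbb{N}\to\mathbb{N}$, a set $B$ is in $\mathcal{C}/k(n)$ if there are a set $C\in\mathcal{C}$ and strings $a_0,a_1,\ldots$ with $|a_n|=k(n)$ such that $B=\{x\mid\langle x,a_{|x|}\rangle\in C\}$.*

As is customary, $\mathcal{C}/n+1$ means $\mathcal{C}/(n+1)$.

# 3 Linear Advice Does Not Need Commutativity

We now turn to the main theorem and its best-known consequence.

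**Theorem 3.1 ([HHN04, Theorem 5.3])** $\mathrm{A}_\ell\text{-FP-sel}\subsetneq \mathrm{P}/n+1$.

**Corollary 3.2**

1. A-P-sel *and* $\mathrm{A}_\ell$-P-sel *are proper subclasses of* $\mathrm{P}/n+1$.
2. *If* $\text{P-sel}=\text{A-P-sel}$, *or even if* $\text{P-sel}=\mathrm{A}_\ell\text{-P-sel}$, *then* $\text{P-sel}\subseteq\mathrm{P}/n+1$.

**Proof of Theorem 3.1:** Let $f\in\mathrm{FP}$ be a selector for $B$ that is associative at each length. Fix $n$ such that $S=B^{=n}$ is nonempty. By Definition 2.1, all products of elements of $S$ are defined and lie in $S$.

**Choose $s\in S$ so that $\|s\cdot S\|$ is as large as possible.** We claim that, for all $x\in\Sigma^n$,
$$x\in B\iff (x\cdot s=x\ \text{ or }\ s\cdot x=x). \tag{1}$$

Since $s\in B$, both products are in $B$. This gives the implication from right to left.

For the other direction, suppose that $x\in S$ and neither product is $x$. Then $x\cdot s=s\cdot x=s\neq x$, and so
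$$s\cdot S=(x\cdot s)\cdot S=x\cdot(s\cdot S)\subseteq x\cdot S. \tag{2}$$
The string $x=x\cdot x$ is in $x\cdot S$. It is not in $s\cdot S$, because $s\cdot z=x$ would force $z=x$, whereas $s\cdot x\ne x$. Hence $\|x\cdot S\|>\|s\cdot S\|$, contrary to the choice of $s$. This proves (1).

Let the advice for length $n$ be $1s$, or $0^{n+1}$ if $B^{=n}=\emptyset$. The set
$$C=\{\langle x,1y\rangle\mid x\cdot y=x\ \text{ or }\ y\cdot x=x\}$$
is in P, and by (1) it witnesses $B\in\mathrm{P}/n+1$.

To see that the inclusion is proper, consider the sets $D$ that consist of exactly one string from each pair $\{0^{2i},0^{2i+1}\}$, $i\geq 0$. There are uncountably many of them. Each is in $\mathrm{P}/n+1$, since the first advice bit can say whether $0^n\in D$. A selector $f$ for such a set determines it, since $D=\{f(0^{2i},0^{2i+1})\mid i\ge 0\}$. As FP is countable, some $D$ has no selector in FP. ❑

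The pairs in the last paragraph are the ones used in [HHN04], with counting in place of diagonalization.

The proof uses associativity only in (2), and only on members of $B$, where every product is defined. It therefore also covers the extension noted in [HHN04] to *weakly associative* selectors, which must obey the associative law only when both sides are defined.

The bound in part 2 of Corollary 3.2 matches the unconditional lower bound $\text{P-sel}\not\subseteq\mathrm{NP}/n$ of [HT96].

# 4 Commutativity Follows from Two Scans

The advice bound no longer depends on making the selector commutative, but that result is of interest by itself. We use the same standard transformation as [HHN04] and verify it differently. The scan below is the familiar procedure of sequential pairwise voting. The view of associativity as path independence of such a procedure goes back to Plott [Plo73].

**Theorem 4.1 ([HHN04, Theorems 4.1 and 4.2])**

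1. $\text{A-P-sel}=\text{CA-P-sel}$.
2. $\mathrm{A}_\ell\text{-P-sel}=\mathrm{A}_\ell\text{C-P-sel}$.

**Proof:** Let $f$ be a total polynomial-time selector for $B$. Then $g(x,y)=\min(x,y)\cdot\max(x,y)$, with min and max taken lexicographically, is a commutative, total, polynomial-time selector for $B$. Both parts follow if we show that $g(g(x,y),z)=g(x,g(y,z))$ whenever $f$ is associative on $X=\{x,y,z\}$.

List the distinct elements of $X$ in increasing order, and scan the list twice:

- From left to right, start by holding the first string. On reaching each further string $w$, replace the held string $h$ by $h\cdot w$.
- From right to left, start by holding the last string. On reaching each further string $w$, replace $h$ by $w\cdot h$.

On a list $a,b,c$ the results are $(a\cdot b)\cdot c$ and $a\cdot(b\cdot c)$. On a shorter list the two scans compute the same expression. So both end with the same string $t$.

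A string that is dropped or passed over never returns, so each scan holds $t$ from the moment it reaches it. The first scan thus shows that $t\cdot w=t$ for every $w$ after $t$. The second shows that $w\cdot t=t$ for every $w$ before $t$. Together with $t\cdot t=t$, this says that $g(t,w)=g(w,t)=t$ for all $w\in X$. Since $t$ is one of $x,y,z$, both $g(g(x,y),z)$ and $g(x,g(y,z))$ equal $t$. ❑

# 5 The Same Count Handles Nondeterministic Selectors

A function $f$ is in NPMV if there is a nondeterministic polynomial-time machine whose outputs on the accepting paths for input $(x,y)$ are exactly the values of $f(x,y)$. For such an $f$ we let $x\cdot y$ denote the *set* of these values. A product with a set as a factor is the union of the products with its elements, and the associative law is read as an equality of sets.

We call $f$ a selector for $B$ if $x\cdot y\subseteq\{x,y\}$ always holds, and $\emptyset\ne x\cdot y\subseteq B$ holds whenever $x\in B$ or $y\in B$. NPMV-sel is the class of sets with such a selector. NP-sel is the subclass in which the selector has exactly one value on every input.

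**Theorem 5.1 ([HHN04, Theorem 5.9])**

1. $\mathrm{A}_\ell\text{-NP-sel}\subsetneq(\mathrm{NP}\cap\mathrm{coNP})/n+1$.
2. $\mathrm{A}_\ell\text{-NPMV-sel}\subsetneq(\mathrm{NP}/n+1)\cap(\mathrm{coNP}/n+1)$.

**Proof:** NPMV is countable, so strictness in both parts follows as in Theorem 3.1.

For part 1, use the advice and the set $C$ from that proof. A nondeterministic machine can learn the unique values of $f(x,y)$ and $f(y,x)$ by guessing an accepting path for each, so $C\in\mathrm{NP}\cap\mathrm{coNP}$.

For part 2, let $f\in\mathrm{NPMV}$ be a selector for $B$ that is associative at each length. Say that $x$ *survives* $y$ if $x\in(x\cdot y)\cup(y\cdot x)$. This is an NP predicate, and a nonmember of $B$ never survives a member.

Let $S\subseteq\Sigma^n$ be a set on which all products are nonempty. For $x,y\in S$ we have
$$x\text{ does not survive }y\implies\|y\cdot S\|<\|x\cdot S\|. \tag{3}$$
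Indeed, the hypothesis gives $x\ne y$ and $x\cdot y=y\cdot x=\{y\}$. So $y\cdot S=(x\cdot y)\cdot S=x\cdot(y\cdot S)\subseteq x\cdot S$, and as before $x$ lies in $x\cdot S$ but not in $y\cdot S$.

If $S=B^{=n}$ is nonempty, choose $s\in S$ maximizing $\|s\cdot S\|$. By (3), a string $x\in\Sigma^n$ is in $B$ exactly when $x$ survives $s$. The advice $1s$, or $0^{n+1}$ if $B^{=n}=\emptyset$, shows that $B\in\mathrm{NP}/n+1$.

For the coNP bound, build the answer for the empty string into the interpreter. For $n\ge1$, use the advice $0^{n+1}$ to signal $B^{=n}=\emptyset$ and $01^n$ to signal $B^{=n}=\Sigma^n$. Otherwise let $S=\Sigma^n-B$ and pick $b\in B^{=n}$. For $x,y\in S$ we have $(x\cdot y)\cdot b=x\cdot(y\cdot b)=\{b\}$, so $x\cdot y\neq\emptyset$. (This is the argument of [HHN04, Proposition 4.6].) Choose $t\in S$ *minimizing* $\|t\cdot S\|$. By (3), $t$ survives every element of $S$. So a string $x\in\Sigma^n$ is in $B$ exactly when $t$ does not survive $x$. The advice $1t$ shows that $B\in\mathrm{coNP}/n+1$. ❑

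These proofs do not settle two questions raised in [HHN04, FH05]: whether every P-selective set has an associative polynomial-time selector, and whether $\text{P-sel}\subseteq\mathrm{P}/\mathcal{O}(n)$.
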